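\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\tY}{\widetilde{Y}}
\newcommand{\sk}{\mathrm{sk}}
\newcommand{\cosk}{\mathrm{cosk}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{Levels in the topos of sheaves on projective varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
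Lawvere proposed that the essential subtoposes, or \emph{levels}, of a topos of spaces be regarded as its dimensions, and that each level $n$ should give rise to a higher one, its \emph{Aufhebung}: the least $m$ for which $n$-skeletal implies $m$-coskeletal. This function is known for several combinatorial presheaf toposes. We determine it for a topos of algebraic geometry, that of sheaves on complex projective varieties with surjections as covers. Every subtopos is a level, the levels are the Krull dimensions, and the Aufhebung of $n$ is exactly $n+1$. Thus Lawvere's process, started from the degenerate level, generates the usual dimensions one at a time. The main step is an extension theorem of Lefschetz type for arbitrary sheaves of sets. As an application, we show that a cohomology class or holomorphic form of degree at most $n+1$ comes from an $n$-dimensional variety as soon as its restrictions to all $(n+1)$-dimensional subvarieties do.
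\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A \emph{level} of a Grothendieck topos $\A$ is an essential subtopos. It is given by a functor $i^*:\A\to\B$ together with fully faithful adjoints
\[ i_!\dashv i^*\dashv i_*. \]
The objects fixed by $\sk_\B=i_!i^*$ are called $\B$-\emph{skeletal}, and those fixed by $\cosk_\B=i_*i^*$ are called $\B$-\emph{coskeletal}. By a theorem of Kelly and Lawvere \cite{KL}, the levels form a complete lattice. Lawvere \cite{Law91} proposed to take this lattice as the set of dimensions available in $\A$, an object having dimension at most $\B$ when it is $\B$-skeletal. He also proposed a way of producing new dimensions from old. A level $\B'$ contained in $\B$ is \emph{way below} $\B$ if all $\B'$-skeletal objects are $\B$-coskeletal, and the least such $\B$, when there is one, is the \emph{Aufhebung} of $\B'$.

This function has been calculated in a number of presheaf toposes. It is $n\mapsto n+1$ for reflexive globular sets, by work of Roy \cite{Roy}. Kennett, Riehl, Roy and Zaks \cite{KRRZ} found that, outside of low dimensions, it is $2n$ for cubical sets and $2n-1$ for simplicial sets. Hora, Kamio and Maehara \cite{HKM} obtained $2n-1$ again for symmetric simplicial sets, which solved the fourth of Lawvere's open problems \cite{Law09}.

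All of these examples are combinatorial, whereas the proposal of \cite{Law91} was also meant for the toposes of geometry. There much less is known. Marmolejo and Menni \cite{MM} have identified an infinitesimal level in the Zariski and Gaeta toposes. Surveying calculations of the Aufhebung, however, Menni \cite{Men} reports that the gros Zariski topos and other toposes of algebraic geometry ``seem out of reach at present.'' We know of no published example of a topos of algebraic varieties in which the Aufhebung of every level has been found.

This paper provides one. Let $\E$ be the topos of sheaves on the category of projective varieties, where a sieve covers if it contains a surjection. This is the form taken by Voevodsky's $h$-topology \cite{Voe} when only projective varieties are used. The ground field is $\C$, or any other uncountable algebraically closed field of characteristic zero. The topos $\E$ contains the normal projective varieties as a full subcategory. It also contains all of their quotients, such as a variety modulo an infinite group of automorphisms, or a variety with all of its curves collapsed to a point. Unlike the Zariski topos, which we do not treat, it does not see nilpotents.

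\begin{ex}
The $0$-skeletal objects of $\E$ are the constant sheaves. Suppose that a function on the points of a variety is constant on every irreducible curve. Since any two points lie on such a curve, the function is constant. This is the statement that $0$-skeletal implies $1$-coskeletal.
\end{ex}

We prove in Proposition \ref{levelprop} that every subtopos of $\E$ is a level, that the levels form a chain
\[ -1<0<1<2<\cdots<\infty, \]
and that a sheaf is $n$-skeletal exactly when it is generated by varieties of dimension at most $n$. Our main result, Theorem \ref{mainthm}, is that \emph{the Aufhebung of $n$ is $n+1$ for every finite $n$}. So in this topos the iterated Aufhebung of the degenerate level passes through each Krull dimension in turn.

The geometric content is Proposition \ref{fillprop}. It says that compatible sections of a sheaf over the divisors of a variety $Y$ extend to $Y$, provided that each of them comes from a variety of dimension at most $\dim Y-2$. The closest results that we know concern a single ample divisor $G$ in a smooth variety $Y$. Sommese \cite{Som} proved that a surjection from a smooth $G$ to a projective variety $B$ extends to $Y$ if $\dim G-\dim B\geq2$. In relative dimension one this can fail; see the survey \cite{BI}. Litt \cite{Lit} proved extension theorems for maps to smooth Deligne--Mumford stacks, including relative dimension one when the target has nef cotangent bundle. For us the target is an arbitrary sheaf, so that no deformation theory is available, and relative dimension one is the case which decides the value of the Aufhebung. In exchange we may use all divisors at once. Two ideas are borrowed. As in \cite{KRRZ}, the filler of a sphere will be a degenerate copy of a part of that sphere. As in Grothendieck's Lefschetz theorems \cite{SGA2}, we extend first to a formal neighbourhood of $G$ and then algebraize.

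\begin{rmk}\label{linearrmk}
The corresponding statement of linear algebra is false. A symplectic form on a $4$-dimensional vector space restricts on each hyperplane to a form pulled back from a plane, but it is not itself pulled back from a plane. The bound $n+1$ therefore depends on the global geometry of projective varieties, and it cannot be read off from tangent spaces.
\end{rmk}

In \S\ref{levelsec} we classify the levels and describe skeletal and coskeletal sheaves concretely. In \S\ref{aufsec} we calculate the Aufhebung. That section ends with the application to cohomology classes and forms, and with a discussion of the hypotheses.

\section{Levels of sheaves on projective varieties}\label{levelsec}

Fix an uncountable algebraically closed field $k$ of characteristic zero. A \emph{variety} is an integral projective $k$-scheme, and a \emph{subvariety} is an integral closed subscheme. A subvariety of $Y$ is \emph{proper} if it differs from $Y$. An \emph{alteration} is a generically finite surjection of varieties.

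We use the following fact constantly. If a projective scheme $Y'$ maps onto a variety $Y$, then every subvariety $W\subset Y$ is the image of a subvariety of $Y'$ of the same dimension. Indeed, one may take the closure of a closed point in the fibre over the generic point of $W$. Applying this to a fibre product, we see that for any surjection $p:Y'\to Y$ and any morphism $Z\to Y$, there is an alteration $Z'\to Z$ whose composite to $Y$ factors through $p$.

It follows that the sieves which contain a surjection form a Grothendieck topology $J$ on the category of varieties. We write $\E$ for its topos of sheaves. For a presheaf $X$, an element $x\in X(Y)$ and a morphism $g:Z\to Y$, we write $xg\in X(Z)$ for the pullback, or $x|_Z$ if $g$ is an inclusion. Thus $X$ is a sheaf when, for each surjection $p:Y'\to Y$, the function $x\mapsto xp$ identifies $X(Y)$ with the set of those $x'\in X(Y')$ such that $x'a=x'b$ whenever $pa=pb$.

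\begin{ex}\label{repex}
The sheaf $h_Z$ associated to a variety $Z$ sends $Y$ to the set of functions $\varphi:Y(k)\to Z(k)$ such that $\varphi p$ is a morphism for some surjection $p:Y'\to Y$. The graph of such a $\varphi$ is a subvariety of $Y\times Z$ which maps bijectively to $Y$. If $Y$ is normal, then $\varphi$ is a morphism by Zariski's main theorem. So the normal varieties form a full subcategory of $\E$.
\end{ex}

The following invariant is a variant of essential dimension \cite{BF}.

\begin{defn}
Let $X$ be a sheaf and let $x\in X(Y)$. The \emph{rank} $\rk x$ is the least dimension of a variety $B$ for which there are a surjection $p:Y'\to Y$, a morphism $f:Y'\to B$ and an element $b\in X(B)$ with $xp=bf$. We call $x$ \emph{degenerate} if $\rk x<\dim Y$. An equation $xp=bf$ is a \emph{presentation} of $x$ if $p$ is an alteration, $Y'$ is normal, $f$ is surjective and $\dim B=\rk x$.
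\end{defn}

\begin{lem}\label{ranklem}
Let $x\in X(Y)$.
\begin{enumerate}
\item[(a)] For any $g:Z\to Y$ we have $\rk(xg)\leq\dim g(Z)$ and $\rk(xg)\leq\rk x$. If $g$ is surjective, then $\rk(xg)=\rk x$.
\item[(b)] The element $x$ has a presentation.
\item[(c)] If $xp=bf$ is a presentation and $W\subset Y'$ is a subvariety, then $xp|_W$ has the same rank as $x$ if and only if $f(W)=B$.
\end{enumerate}
\end{lem}
\begin{proof}
(a). The element $xg$ is pulled back from $g(Z)$, which gives the first inequality. For the second, choose an alteration of $Z$ on which $g$ factors through $p$. If $g$ is surjective, then a factorisation which bounds the rank of $xg$ also bounds that of $x$.

(b). Take $xp=bf$ with $\dim B$ minimal, and replace $Y'$ by the normalisation of a subvariety of dimension $\dim Y$ which maps onto $Y$. Minimality forces $f$ to be surjective.

(c). If $f(W)=B$, then both ranks equal $\rk b$ by (a). Otherwise the rank of $xp|_W$ is at most $\dim f(W)<\dim B$.
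\end{proof}

\begin{lem}\label{incidencelem}
Let $f:Z\to A$ and $g:Z\to B$ be surjections of varieties. If the image of $(f,g)$ has dimension greater than $\dim A$, then some subvariety of $Z$ maps onto $A$ but not onto $B$.
\end{lem}
\begin{proof}
Each fibre of the image over $A$ is a closed subset of $B$ of positive dimension, so it meets a fixed hyperplane section $D\subsetneq B$. Hence $g^{-1}(D)$ maps onto $A$, and so does one of its components.
\end{proof}

The next lemma does the work that the Eilenberg--Zilber lemma does for simplicial sets.

\begin{lem}\label{ezlem}
Let $x,y\in X(Y)$ have rank at most $n$. If they agree on all subvarieties of dimension at most $n$, then $x=y$.
\end{lem}
\begin{proof}
By induction on $\dim Y$, we may suppose that $\dim Y>n$ and that $x$ and $y$ agree on all proper subvarieties. Suppose also that $\rk y\leq\rk x$. Choose presentations $xp=af$ and $yp=bg$ with the same alteration $p:Y'\to Y$, where $f:Y'\to A$ and $g:Y'\to B$. Since $p$ is generically finite, $xp$ and $yp$ agree on all proper subvarieties of $Y'$. Let $C\subset A\times B$ be the image of $(f,g)$.

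Suppose that $\dim C>\dim A$. Lemma \ref{incidencelem} gives a subvariety $W\subset Y'$, necessarily proper, which maps onto $A$ but not onto $B$. By Lemma \ref{ranklem},
\[ \rk x=\rk(xp|_W)=\rk(yp|_W)<\rk y, \]
a contradiction. Hence $\dim C=\dim A<\dim Y'$, and some proper subvariety of $Y'$ maps onto $C$. The pullbacks of $a$ and $b$ to $C$ become equal on this subvariety, so they are equal. Therefore $xp=yp$, and $x=y$.
\end{proof}

\begin{defn}
The \emph{boundary} $\partial Y$ of a variety $Y$ is the sieve of non-surjective morphisms to $Y$. A $Y$-\emph{sphere} in $X$ is a map of presheaves $c:\partial Y\to X$. We write $cg$ for its value at $g$. Equivalently, $c$ is a family of elements $c_W\in X(W)$, indexed by the proper subvarieties of $Y$ and compatible with restriction. Its \emph{faces} are the $c_W$ for which $W$ is a prime divisor. A \emph{filler} is an element $x\in X(Y)$ with $x|_W=c_W$ for all proper $W$.
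\end{defn}

For $-1\leq n\leq\infty$, let $J_n$ consist of the sieves $S$ on $Y$ such that each subvariety of dimension at most $n$ is the image of a member of $S$. The facts recalled at the start of this section show that $J_n$ is a topology containing $J$. We have $J_\infty=J$, while every sieve belongs to $J_{-1}$. The sieve $\partial Y$ belongs to $J_n$ exactly when $\dim Y>n$, so these topologies are distinct.

\begin{lem}\label{toplem}
Every topology containing $J$ is one of the $J_n$. An object $X$ of $\E$ is a $J_n$-sheaf if and only if every $Y$-sphere in $X$ with $\dim Y>n$ has a unique filler.
\end{lem}
\begin{proof}
Let $J'$ contain $J$. Suppose that $\partial Y\in J'$ and $\dim Z\geq d=\dim Y$. Choose a finite surjection $Y\to\PP^d$ and a birational morphism $Z_1\to Z$ such that $Z_1$ maps onto $\PP^d$. A suitable component $Z'$ of $Z_1\times_{\PP^d}Y$ is an alteration of $Z$ which maps onto $Y$. The sieve $\partial Z'$ contains the pullback of $\partial Y$, so it belongs to $J'$. It is also the pullback of $\partial Z$ along the cover $Z'\to Z$, so $\partial Z\in J'$. Thus there is an $n$ such that $\partial Y\in J'$ exactly when $\dim Y>n$.

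Let $S$ be a sieve on $Y$. If $S\in J'$ and $W\subset Y$ has dimension at most $n$, then the restriction of $S$ to $W$ is not contained in $\partial W$. So $S\in J_n$. Conversely, let $S\in J_n$. If $S$ contains a surjection, then $S\in J'$. If not, then $\dim Y>n$. By induction on dimension, $S$ restricts to a $J'$-cover of each proper subvariety. Since $\partial Y\in J'$, we conclude that $S\in J'$.

A $J_n$-sheaf has unique fillers because $\partial Y\in J_n$ for $\dim Y>n$. For the converse, consider a matching family on a $J_n$-cover $S$ of $Y$. We may assume that $S$ contains no surjection, so that $\dim Y>n$. By induction, the family has a unique amalgamation on each proper subvariety. These form a sphere, whose fillers are exactly the amalgamations on $Y$.
\end{proof}

We write $\cosk_n$ for sheafification with respect to $J_n$.

\begin{prop}\label{levelprop}
Every subtopos of $\E$ is essential, so the levels of $\E$ form the chain $-1<0<1<\cdots<\infty$. The skeleton $\sk_nX$ is the subsheaf of $X$ consisting of the elements of rank at most $n$.
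\end{prop}
\begin{proof}
Let $n$ be finite. By Lemma \ref{ranklem}(a), the elements of rank at most $n$ form a subsheaf $X_{\leq n}$. Call a map of sheaves $X\to X'$ an $n$-equivalence if it is bijective on all varieties of dimension at most $n$. In that case $X_{\leq n}\to X'_{\leq n}$ is injective by Lemma \ref{ezlem}, and it is locally surjective by the definition of rank. So it is an isomorphism.

We claim that the unit $\eta:X\to\cosk_nX$ is an $n$-equivalence. If $\dim Y\leq n$, then every $J_n$-cover of $Y$ contains an alteration. This gives injectivity. It also shows that for each $y\in(\cosk_nX)(Y)$ there are an alteration $p:Y'\to Y$ and an element $x\in X(Y')$ with $yp=\eta x$. If $pa=pb$, then $\eta(xa)=\eta(xb)$. So $xa$ and $xb$ agree on subvarieties of dimension at most $n$, and they are equal by Lemma \ref{ezlem}. Hence $x$ descends to a preimage of $y$, proving the claim.

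Now let $F$ be a $J_n$-sheaf. Maps of sheaves do not increase rank, and $F_{\leq n}$ is $J_n$-dense in $F$. We therefore have natural bijections
\[ \Hom(F_{\leq n},X)\cong\Hom(F_{\leq n},\cosk_nX)\cong\Hom(F,\cosk_nX). \]
So $F\mapsto F_{\leq n}$ is left adjoint to sheafification, and $\sk_nX=(\cosk_nX)_{\leq n}\cong X_{\leq n}$.
\end{proof}

\begin{ex}\label{dimex}
The rank of an element of $h_Z(Y)$ is the dimension of its image in $Z$. Hence $h_Z$ is $n$-skeletal if and only if $\dim Z\leq n$.
\end{ex}

\section{Aufhebung of sheaves on projective varieties}\label{aufsec}

After Lemma \ref{ezlem}, what remains is to construct fillers. The following proposition does so without any hypothesis on the sheaf.

\begin{prop}\label{fillprop}
Let $X$ be a sheaf, let $Y$ be a variety of dimension $N\geq2$, and let $c$ be a $Y$-sphere in $X$ whose faces are all degenerate. Let $r\leq N-2$ be the greatest rank of a face. Then $c$ has a filler of rank $r$.
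\end{prop}

We keep this notation until the proposition is proved. Every proper subvariety $W$ lies in a prime divisor, so $\rk c_W\leq r$. Any filler has rank at least $r$, by Lemma \ref{ranklem}(a).

The difficulty is to find the $r$-dimensional variety from which the filler is pulled back. We shall recover it from the subvarieties on which the rank of $c$ drops below $r$. These single out a field of transcendence degree $r$ on each smooth hypersurface section of $Y$. By degenerating hypersurface sections to multiples of a fixed hyperplane section $G$, we extend the field of $G$ to the formal neighbourhood of $G$. Two pencils of hyperplane sections then show that this extension is algebraic.

First we observe that $Y$ may be altered.

\begin{lem}\label{alterlem}
Let $p:Y'\to Y$ be an alteration. Then $g\mapsto c(pg)$ is a $Y'$-sphere $cp$ whose faces have greatest rank $r$. If $cp$ has a filler of rank $r$, then so does $c$.
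\end{lem}
\begin{proof}
A proper subvariety of $Y'$ has proper image in $Y$, and each prime divisor of $Y$ is the image of a prime divisor of $Y'$. This gives the first statement. Let $x'$ be a filler of rank $r$, and suppose that $pa=pb$. Then $x'a$ and $x'b$ agree on subvarieties of dimension at most $r$, where both are given by $c$. By Lemma \ref{ezlem} they are equal, so $x'=xp$ for some $x\in X(Y)$ of rank $r$. Each proper subvariety of $Y$ is the image of a proper subvariety of $Y'$, so $x$ fills $c$.
\end{proof}

\begin{defn}
A closed subset of $Y$ is \emph{thin} if each of its irreducible components is a proper subvariety $W$ with $\rk c_W<r$. A closed subset of a variety over $Y$ is \emph{thin} if its image in $Y$ is thin. A subvariety which is not thin is \emph{thick}.
\end{defn}

Closed subsets and finite unions of thin sets are thin. Suppose that $g:Z\to Y$ is not surjective and that $Z$ is thick. Then $cg$ has rank $r$. By Lemma \ref{ranklem}, a presentation of $cg$ provides an alteration $p:Z'\to Z$ and a surjection $f:Z'\to B$, with $Z'$ normal and $\dim B=r$, such that
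\begin{equation}\label{thineq}
\text{a closed subset $V\subset Z'$ is thin if and only if $f(V)\neq B$.}
\end{equation}

From here through Lemma \ref{alglem}, we assume that $Y$ is smooth and that $r\geq1$, so that $N\geq3$. We fix a projective embedding of $Y$ and write $K=k(Y)$.

\begin{lem}\label{thinlem}
\hfill
\begin{enumerate}
\item[(a)] If $Z\subsetneq Y$ is a thick subvariety with $\dim Z>r$, then no hypersurface meets $Z$ in a thin set.
\item[(b)] No hypersurface meets $Y$ in a thin set.
\item[(c)] Let $Z\to Y$ be non-surjective, and let $h:Z\to T$ be a surjection to a curve. If the fibre of $h$ over one closed point is thin, then so is the fibre over every closed point.
\end{enumerate}
\end{lem}
\begin{proof}
(a). Take $p$ and $f$ as in \eqref{thineq}. The fibre of $f$ through a point at which $p$ is quasi-finite has an image of positive dimension in $Z$, and this image meets the hypersurface. So the preimage of the hypersurface in $Z'$ has dense image in $B$, and hence maps onto $B$.

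(b). There is a thick prime divisor, and its dimension is $N-1>r$. Apply (a).

(c). We may assume that $Z$ is thick, and take $p$ and $f$ as in \eqref{thineq}. The image of $(f,hp)$ is a subvariety of $B\times T$ which maps onto $T$. By hypothesis it is not all of $B\times T$. So it has dimension at most $r$, and its fibres over $T$ have dimension less than $r$.
\end{proof}

The \emph{polar locus} of a rational function on a normal variety is the union of the prime divisors along which it has a pole. Its complement is the set where the function is regular.

\begin{defn}
For a thick normal variety $Z$ over $Y$, let $L(Z)\subset k(Z)$ be the ring of functions with thin polar locus. Equivalently,
\[ L(Z)=\bigcap_W\OO_{Z,W}, \]
where $W$ runs over the thick subvarieties of $Z$ and $\OO_{Z,W}$ is the local ring at the generic point of $W$.
\end{defn}

\begin{lem}\label{normlem}
Let $p:Z'\to Z$ be an alteration of normal varieties, and let $u\in k(Z')$ have polar locus $P$. Then the coefficients of the minimal polynomial of $u$ over $k(Z)$ are regular outside $p(P)$.
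\end{lem}
\begin{proof}
Outside $p(P)$, the function $u$ is a section of the coherent algebra $p_*\OO_{Z'}$. So it is integral over the local rings of $Z$ there, and these are integrally closed.
\end{proof}

\begin{lem}\label{fieldlem}
Let $Z$ be thick and normal, with $Z\to Y$ not surjective. Then $L(Z)$ is a field of transcendence degree $r$ over $k$, and it is algebraically closed in $k(Z)$.
\end{lem}
\begin{proof}
Take $p$ and $f$ as in \eqref{thineq}. Then $L(Z')$ is the ring of regular functions on the generic fibre of $f$. This fibre is integral and projective over $k(B)$, so $L(Z')$ is a finite field extension of $k(B)$.

Clearly $L(Z)\subset L(Z')$. If $u\in k(Z)$ has a pole along a thick divisor $D$, then $1/u$ vanishes along a subvariety of $Z'$ mapping onto $D$, and so $u\notin L(Z')$. Thus $L(Z)=L(Z')\cap k(Z)$, which is a field. By Lemma \ref{normlem}, $L(Z')$ is algebraic over it. Finally, $L(Z)$ is an intersection of rings which are integrally closed in $k(Z)$.
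\end{proof}

We now put these fields into families. Fix a linear form $\ell$ which cuts out a smooth divisor $G\subset Y$. Call a form $q$ of degree $d\geq1$ \emph{admissible} if it cuts out a smooth divisor $Q\subset Y$ transverse to $G$. By Bertini's theorem, a general form of any degree is admissible. Given such a $q$, put $s=\ell^d/q$, and consider the pencil
\[ \tY=\{\ell^d=sq\}\subset Y\times\PP^1. \]
It maps birationally to $Y$, and isomorphically away from $G\cap Q$. It is a hypersurface whose singularities lie in $(G\cap Q)\times\{0\}$, which has codimension two in $\tY$. So $\tY$ is a normal variety.

The fibre $\tY_0$ is the subscheme $\ell^d=0$ of $Y$, and we identify its support with $G$. The fibre $\tY_\infty$ is $Q$. Hence all but finitely many fibres $\tY_\tau$ are smooth. A smooth hypersurface section of $Y$ is irreducible, and it is thick by Lemma \ref{thinlem}(b), so Lemma \ref{fieldlem} applies to it.

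A prime divisor of $\tY$ is \emph{horizontal} if it maps onto $\PP^1$. Let $L_q\subset K$ be the set of functions $u$ such that every horizontal prime divisor along which $u$ has a pole has thin fibres over $\PP^1$.

\begin{lem}\label{pencillem}
The set $L_q$ is a subfield of $K$ which contains $k(s)$. It is algebraically closed in $K$, and $\trdeg_kL_q\geq r+1$.
\end{lem}
\begin{proof}
Let $u\in K$. For all but finitely many $\tau$, the restriction of $u$ to $\tY_\tau$ is defined, and its polar locus is the fibre over $\tau$ of the horizontal part of the polar locus of $u$. By Lemma \ref{thinlem}(c), it follows that $u\in L_q$ if and only if $u|_{\tY_\tau}\in L(\tY_\tau)$ for all but finitely many $\tau$. So $L_q$ is a field containing $k(s)$. By definition it is an intersection of valuation rings of $K$, so it is algebraically closed in $K$.

The relative Hilbert scheme of $\tY\times\PP^r$ over $\PP^1$ has countably many irreducible components, each projective over $\PP^1$ \cite{FGA}. Since $k$ is uncountable, we may choose $\tau$ such that $\tY_\tau$ is smooth and every component which has a point over $\tau$ maps onto $\PP^1$. Choose a transcendence basis $v_1,\ldots,v_r$ of $L(\tY_\tau)$, and let $\Gamma\subset\tY_\tau\times\PP^r$ be the closure of the graph of $(v_1,\ldots,v_r)$. Then $\Gamma$ maps onto $\PP^r$.

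By the choice of $\tau$, the point $[\Gamma]$ lies on a curve in the Hilbert scheme which maps onto $\PP^1$. Let $T$ be its normalisation, and let $t_0\in T$ lie over $[\Gamma]$. The universal family over $T$ is flat, so a component which contains $\Gamma$ maps onto $T$. Its fibre over $t_0$ has support $\Gamma$, so it has dimension $N$. Let $Y'$ be the normalisation of this component. Each of the maps
\[ Y'\to\tY,\qquad Y'\to\PP^r\times T \]
has an irreducible image which strictly contains a prime divisor, namely $\tY_\tau$ or $\PP^r\times\{t_0\}$. Hence both are surjective. So $Y'$ is an alteration of $\tY$, and if $u_1,\ldots,u_r\in k(Y')$ are the affine coordinates of $\PP^r$, then $s,u_1,\ldots,u_r$ are algebraically independent.

Let $P$ be the polar locus of $u_i$. The fibre of $P$ over $t_0$ maps into the union of the polar loci of the $v_j$, so it is thin. By Lemma \ref{thinlem}(c), every component of $P$ which maps onto $T$ has only thin fibres over $T$, and hence over $\PP^1$. The remaining components map into fibres of $\tY$. Lemma \ref{normlem} now shows that the minimal polynomial of $u_i$ over $K$ has coefficients in $L_q$. Therefore $\trdeg_kL_q\geq r+1$.
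\end{proof}

Let $\OO=\OO_{Y,G}=\OO_{\tY,G}$. This is a discrete valuation ring with residue field $k(G)$. Write $\m$ for its maximal ideal and $\widehat\OO$ for its completion. All composites and intersections of fields below are formed in the fraction field of $\widehat\OO$.

For a subvariety $W\subset G$, let $\gamma\in\OO_{Y,W}$ be a local equation of $G$. It is a prime element, so $\OO_{Y,W}\cap\m^d=(\gamma^d)$. We may therefore regard $\OO_{Y,W}/(\gamma^d)$ as a subring of $\OO/\m^d$. Define
\[ R_d=\bigcap_W\OO_{Y,W}/(\gamma^d)\subset\OO/\m^d,\qquad R=\varprojlim R_d\subset\widehat\OO, \]
where $W$ runs over the thick subvarieties of $G$. Then $R_1=L(G)$, and $R$ is the intersection of the closures of the rings $\OO_{Y,W}$ in $\widehat\OO$.

The pencils are related to these rings as follows. If $u\in L_q\cap\OO$, then the polar locus of $u$ on $\tY$ meets the fibre over $0$ in a thin set. Hence
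\begin{equation}\label{regulareq}
L_q\cap\OO\subset\OO_{\tY,W}\qquad\text{for every thick }W\subset G.
\end{equation}

\begin{lem}\label{formallem}
Reduction modulo $\m$ is an isomorphism $R\to L(G)$. In particular, $R$ is a field of transcendence degree $r$ over $k$.
\end{lem}
\begin{proof}
It suffices to show that $R_d\to L(G)$ is bijective for every $d$.

An element $\sigma$ of the kernel of $R_{d+1}\to R_d$ lies in $\m^d/\m^{d+1}$. So it is a rational section of the $d$-th power of the conormal bundle of $G$, which is $\OO_G(-d)$. It is regular at the generic point of each thick subvariety. Hence $\sigma F\in L(G)$ for every form $F$ of degree $d$. If $\sigma\neq0$, then the field $L(G)$ contains all ratios of such forms, and these generate $k(G)$. This is impossible because $\dim G>r$. So all the maps $R_d\to L(G)$ are injective.

For surjectivity, choose an admissible form $q$ of degree $d$. Since $\tY_0$ is the scheme $\ell^d=0$, we have
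\[ \OO_{\tY,W}/(s)=\OO_{Y,W}/(\gamma^d) \]
inside $\OO/(s)=\OO/\m^d$. By \eqref{regulareq}, the image of $L_q\cap\OO$ in $\OO/\m^d$ lies in $R_d$. So the image of $R_d$ in $L(G)$ contains the residue field $\kappa$ of the valuation ring $L_q\cap\OO$. Elements of $\OO$ whose residues are algebraically independent over $\kappa$ are algebraically independent over $L_q$. By Lemma \ref{pencillem},
\[ \trdeg_\kappa k(G)\leq\trdeg_{L_q}K\leq N-r-1. \]
Thus $\trdeg_k\kappa\geq r$, and $L(G)$ is algebraic over $\kappa$.

Let $v\in L(G)$, let $\phi$ be its minimal polynomial over $\kappa$, and lift $\phi$ to a monic polynomial $\Phi$ over $R_d$. As the characteristic is zero, $\phi'(v)$ is a nonzero element of the field $L(G)$. So it is a unit in $\OO_{G,W}$ for each thick $W$. By Hensel's lemma for a nilpotent ideal, $v$ lifts to a unique root of $\Phi$ in each $\OO_{Y,W}/(\gamma^d)$. The case $W=G$ shows that these roots coincide in $\OO/\m^d$. Their common value is a preimage of $v$ in $R_d$.
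\end{proof}

Having used pencils of every degree to construct $R$, we use those of degree one to show that it is algebraic. If $q$ is an admissible linear form, then $\Sigma=G\cap Q$ is irreducible because $\dim G\geq2$, and it is thick by Lemma \ref{thinlem}(a).

\begin{lem}\label{rationallem}
If $q$ is an admissible linear form and $s=\ell/q$, then $L_q\subset R(s)$.
\end{lem}
\begin{proof}
Let $\widetilde R$ be the intersection, over all thick $W\subset G$, of the closures of the rings $\OO_{\tY,W}$ in $\widehat\OO$. It contains $R$. Since $\OO_{\tY,W}/(s)=\OO_{G,W}$, the residue of any $u\in\widetilde R$ lies in $L(G)$. By Lemma \ref{formallem}, there is a $u_0\in R$ with the same residue. Since $\OO_{\tY,W}\cap\m=(s)$, the element $(u-u_0)/s$ lies in $\widetilde R$ again. Repeating this gives an expansion
\[ u=\sum_{i\geq0}u_is^i,\qquad u_i\in R. \]

It is enough to treat $u\in L_q\cap\OO$, which has such an expansion by \eqref{regulareq}. Restriction to $\Sigma\times\PP^1\subset\tY$ is a homomorphism
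\[ \rho:\OO_{\tY,\Sigma}\longrightarrow k(\Sigma)[s]_{(s)}. \]
It extends continuously to a map from the closure of $\OO_{\tY,\Sigma}$, which is its $s$-adic completion, to $k(\Sigma)[[s]]$. Functions pulled back from $Y$ are constant along the factor $\PP^1$, so $\rho$ sends $\OO_{Y,\Sigma}$ into the closed subring $k(\Sigma)$. It therefore embeds the field $R$ in $k(\Sigma)$.

By \eqref{regulareq}, the series $\rho(u)=\sum\rho(u_i)s^i$ is a rational function of $s$. This means that, for some $e$, its product with a nonzero polynomial of degree at most $e$ has no terms of degree greater than $e$. That is a homogeneous linear system in $e+1$ unknowns with coefficients in $\rho(R)$. It has a nonzero solution over $k(\Sigma)$, and hence one over $\rho(R)$. So $\sum u_is^i\in R(s)$.
\end{proof}

\begin{lem}\label{alglem}
The field $M=R\cap K$ has transcendence degree $r$ over $k$, and it is contained in $L(Y)$.
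\end{lem}
\begin{proof}
Choose admissible linear forms $q$ and $q'$ with different zero loci on $G$, and put $s=\ell/q$ and $s'=\ell/q'$. The residue of $s/s'=q'/q$ has a pole along the thick divisor $\Sigma$ of $G$. So it lies outside $L(G)$, and by Lemma \ref{fieldlem} it is transcendental over $L(G)$. Hence $s/s'$ is transcendental over $R$, and the valuation is trivial on $R(s/s')$. Since $s$ has positive valuation, it is transcendental over $R(s/s')$. Thus $s$ and $s'$ are algebraically independent over $R$, and
\[ R(s)\cap R(s')=R. \]

By Lemmas \ref{pencillem}, \ref{formallem} and \ref{rationallem}, the field $R(s)$ is an algebraic extension of $L_q$. So each $u\in R$ is algebraic over $L_q$, and hence over $K$. The coefficients of its minimal polynomial over $K$ are algebraic over $L_q$. Since $L_q$ is algebraically closed in $K$, they lie in $L_q\subset R(s)$. In the same way they lie in $R(s')$, and therefore in $M$. So $R$ is algebraic over $M$, which proves the first statement.

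Suppose that $u\in M$ has a pole along a thick prime divisor $E\subset Y$. By Lemma \ref{thinlem}(a), $E\cap G$ has a thick component $W$. Write $u=a/b$ with $a,b\in\OO_{Y,W}$. Since $u$ lies in the closure of $\OO_{Y,W}$, we have $a\in(b,\gamma^d)$ for every $d$. By Krull's intersection theorem, $a\in(b)$. So $u$ is regular at the generic point of $W\subset E$, a contradiction.
\end{proof}

With these rational functions in hand, we can write down the filler.

\begin{proof}[Proof of Proposition \ref{fillprop}]
By Lemma \ref{alterlem}, we are free to replace $Y$ by an alteration.

Part I: (the fibration). We arrange that there is a morphism $f:Y\to B$, with $\dim B=r$, such that
\begin{enumerate}
\item[(i)] every thick subvariety maps onto $B$;
\item[(ii)] $f$ has a section $\sigma$ with thick image;
\item[(iii)] the generic fibre of $f$ is geometrically irreducible.
\end{enumerate}
If $r=0$, take $B$ to be a point. Otherwise, resolve the singularities of $Y$ and choose a transcendence basis of the field $M$ of Lemma \ref{alglem}. Let $Y_1\subset Y\times\PP^r$ be the closure of its graph. If $W\subset Y_1$ is thick, then
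\[ k(\PP^r)\subset M\subset L(Y)\subset\OO_{Y_1,W}, \]
so $W$ maps onto $\PP^r$.

There is a thick subvariety $B_1\subset Y_1$ of dimension $r$. To find one, apply \eqref{thineq} to a thick prime divisor of $Y_1$, and take the image of an $r$-dimensional subvariety which maps onto the base of the presentation. By the previous paragraph, $B_1\to\PP^r$ is an alteration. Choose an alteration $B\to B_1$ such that all components of the generic fibre of $Y_1\times_{\PP^r}B\to B$ are geometrically irreducible. The map $B\to B_1\subset Y_1$ defines a section of this fibre product. A component which contains the section is an alteration of $Y_1$ satisfying (i)--(iii). We rename it $Y$, and put
\[ x=(c\sigma)f\in X(Y). \]
This element has rank at most $r$. We show that it fills $c$.

Part II: ($x|_Z=c_Z$ for each prime divisor $Z\supset\sigma(B)$ whose generic fibre over $B$ is geometrically irreducible). Such a $Z$ is thick. Take a presentation $c_Zp=ag$, with $p:Z'\to Z$ and $g:Z'\to A$. A subvariety of $Z'$ which maps onto $A$ is thick, so it maps onto $B$ by (i). By Lemma \ref{incidencelem}, the image of $(g,fp)$ has dimension $r$. After replacing $A$ by this image, we have an alteration $e:A\to B$ with $eg=fp$.

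By the hypothesis on the generic fibre, exactly one component $Z_A$ of $Z\times_BA$ maps onto $A$, and it has the same dimension as $Z$. Write $\pi_Z$ and $\pi_A$ for its projections. The map $(p,g)$ sends $Z'$ onto $Z_A$, so
\[ c_Z\pi_Z=a\pi_A. \]
The map $(\sigma e,\id):A\to Z\times_BA$ also lands in $Z_A$. Pulling back along it gives $(c\sigma)e=a$. Therefore
\[ c_Z\pi_Z=(c\sigma)e\pi_A=(c\sigma)f\pi_Z=(x|_Z)\pi_Z. \]
Since $\pi_Z$ is surjective, $c_Z=x|_Z$.

Part III: (each subvariety $W$ of dimension at most $r$ lies in such a divisor). Put $V=W\cup\sigma(B)$, which has codimension at least two in $Y$. For general $b\in B$, the fibre $Y_b$ is irreducible of dimension $N-r\geq2$, and it meets $V$ in a finite set. The forms of a fixed large degree which vanish on $V$ define an immersion of $Y\setminus V$ in a projective space.

By Bertini's theorem \cite[Th\'eor\`eme 6.3]{Jou}, a general such form $F$ has an irreducible zero locus on $Y\setminus V$. For each $b$ as above, a general $F$ also has an irreducible zero locus on $Y_b\setminus V$. The sets removed have codimension at least two, so the same statements hold on $Y$ and on $Y_b$. Geometric irreducibility of fibres is a constructible condition \cite[9.7.7]{EGA}. So the zero locus of $F$ on $Y_b$ is irreducible for all pairs $(F,b)$ in a dense open set. A general $F$ therefore cuts out a prime divisor $Z\supset V$ whose generic fibre is geometrically irreducible.

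By Parts II and III, $x|_W=c_W$ whenever $\dim W\leq r$. For an arbitrary proper subvariety $W$, both $x|_W$ and $c_W$ have rank at most $r$, so they are equal by Lemma \ref{ezlem}. Hence $x$ fills $c$.
\end{proof}

The upper bound follows at once.

\begin{thm}\label{upperthm}
For every integer $n\geq-1$, each $n$-skeletal object of $\E$ is $(n+1)$-coskeletal.
\end{thm}
\begin{proof}
Let $X$ be $n$-skeletal. By Lemma \ref{toplem}, we need a unique filler for each $Y$-sphere with $\dim Y\geq n+2$. If $n=-1$, then $X$ is empty and there are no such spheres. Otherwise $\dim Y\geq2$. By Proposition \ref{levelprop}, every element of $X$ has rank at most $n$, so the faces of the sphere are degenerate. A filler exists by Proposition \ref{fillprop}, and it is unique by Lemma \ref{ezlem}.
\end{proof}

\begin{ex}\label{lowerex}
Let $X=\sk_nh_{\PP^{n+1}}$. By Example \ref{dimex}, it consists of the elements of $h_{\PP^{n+1}}$ which are not surjective. The inclusions of the proper subvarieties of $\PP^{n+1}$ form a $\PP^{n+1}$-sphere in $X$. A filler would be the identity function on points, which does not belong to $X$. So $X$ is $n$-skeletal but not $n$-coskeletal.
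\end{ex}

\begin{thm}\label{mainthm}
In the topos of sheaves on projective varieties over an uncountable algebraically closed field of characteristic zero, the Aufhebung of the level $n$ is $n+1$ for every integer $n\geq-1$. In particular, a variety has Krull dimension at most $n$ if and only if it is skeletal for the level obtained from the degenerate one by taking the Aufhebung $n+1$ times.
\end{thm}
\begin{proof}
Proposition \ref{levelprop} lists all the levels. The level $n$ is way below $n+1$ by Theorem \ref{upperthm}, and it is not way below itself by Example \ref{lowerex}. The last statement follows from Example \ref{dimex}.
\end{proof}

Because the sheaf in Theorem \ref{upperthm} is arbitrary, the theorem has consequences which do not mention toposes. We give one, over $\C$. Say that a rational cohomology class or a holomorphic form $\alpha$ on a smooth variety $Z$ \emph{comes from dimension $n$} if $p^*\alpha=f^*\beta$ for some surjection $p:Z'\to Z$, some morphism $f:Z'\to B$ and some class or form $\beta$ on $B$, where $Z'$ and $B$ are smooth and $\dim B\leq n$.

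\begin{cor}\label{formcor}
Let $n\geq0$, and let $\alpha$ be a rational cohomology class or a holomorphic form of degree $i\leq n+1$ on a smooth complex projective variety $Y$. Suppose that the pullback of $\alpha$ to a resolution of each $(n+1)$-dimensional subvariety comes from dimension $n$. Then $\alpha$ comes from dimension $n$.
\end{cor}
\begin{proof}
We may assume that $\dim Y>n+1$. Let $H$ be the presheaf $H^i(-,\Q)$ or $H^0(-,\Omega^i)$ on smooth varieties. It is separated, since pullback along a surjection is injective. Every variety is covered by a smooth one, so by the comparison lemma the sheafification of $H$ extends to an object $X$ of $\E$. An element of $H(Z)$ comes from dimension $n$ exactly when it has rank at most $n$ in $X$.

By hypothesis, the restrictions of $\alpha$ to subvarieties of dimension at most $n+1$ lie in $\sk_nX$. They form a matching family for a $J_{n+1}$-cover of $Y$. By Theorem \ref{upperthm}, they are the restrictions of some $\alpha'\in X(Y)$ of rank at most $n$. Choose a smooth alteration $p:Y'\to Y$ with $\alpha'p\in H(Y')$. Then $\alpha p$ and $\alpha'p$ agree on a smooth complete intersection of dimension $n+1$ in $Y'$. Since $i\leq n+1$, restriction to this subvariety is injective by the Lefschetz hyperplane theorem, together with the Hodge decomposition in the case of forms. Hence $\alpha=\alpha'$.
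\end{proof}

For a holomorphic symplectic form on a projective fourfold, take $n=2$. As Remark \ref{linearrmk} suggests, near a general point of any divisor the restricted form is pulled back from a surface, the local leaf space of the characteristic foliation. The corollary says that these local factorisations cannot be algebraic for every divisor. In this special case Hwang and Viehweg \cite{HV} prove more: the characteristic foliation is not algebraic on any smooth divisor of general type.

\begin{rmk}
Proposition \ref{fillprop} fails if open varieties and open covers are admitted. Consider the $h$-sheaf which assigns to a scheme of finite type over $\C$ its set of closed subsets. After blowing up and passing to an open cover, a closed subset of an integral scheme is the zero locus of one function. So every element has rank at most one in the corresponding sense. Now take a sequence of points of $\C^N$, with $N\geq3$, all of whose coordinates together are algebraically independent over $\Q$. It meets each proper subvariety in a finite set, so it defines a sphere with degenerate faces. It is not closed, so this sphere has no filler.

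We do not know whether the hypotheses on the ground field are needed. The classification of levels and the lower bound hold over every algebraically closed field, with the same proofs. Uncountability is used only in Lemma \ref{pencillem}. In the upper bound, characteristic zero is used to resolve singularities and, more seriously, to apply Hensel's lemma in Lemma \ref{formallem}.
\end{rmk}

\end{document}
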